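# Syntactic Morphisms over Monads, without Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk's Syntactic Morphism Theorem is the Myhill–Nerode theorem for monads over sorted sets: a colouring recognised by a finitary algebra has a syntactic morphism. We prove it in full generality from one short lemma, which uses no polynomials, contexts or monad axioms.

## 1 Introduction

A syntactic morphism should identify two elements whenever some recognising morphism does. The usual construction achieves this indirectly, by identifying elements that no context can tell apart. Here we take the requirement itself as the definition. Call two elements *linked* if some recognising morphism identifies them, and write $a\sim b$ if a finite chain of links leads from $a$ to $b$. The only question is whether $\sim$ is compatible with multiplication. Two examples show why it is.

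**Example 1.** In a semigroup, suppose that $a\sim a'$ and $b\sim b'$. In the product $ab$, move the first factor along a chain from $a$ to $a'$, and then the second along a chain from $b$ to $b'$. Each move is invisible to the morphism responsible for the link being used. Hence $ab\sim a'b'$.

**Example 2.** For an infinite product $a_1a_2\cdots$, the same plan seems to need infinitely many moves. Suppose, however, that one recognising morphism $h$ has a finite target. Group the positions by the values of their letters under $h$, and make the letters in each group equal. This costs one link, because $h$ does not notice it. Now move each group as a whole. There are finitely many groups, so finitely many moves suffice.

We show that Example 2 is essentially a complete proof of the Syntactic Morphism Theorem [Boj15, Theorem 3.1], the main structural result on recognisable languages over monads. The monad and the set of sorts are arbitrary, and the recognising algebra need only be finitary.

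**Earlier work.** The proof in [Boj15] introduces polynomials over an algebra and defines an equivalence using the unary ones. It composes polynomials, extends to finitely many variables by induction, shows that recognising morphisms respect the equivalence, and transfers the problem to the finitary algebra through right inverses. Lemma 3.3 below replaces all of this, that is, statements 3.4–3.7 of that paper. It keeps two of their ideas: relabelling a structure by representatives of classes, and changing all occurrences of a label at once. The later treatments in [UACM17, Boj20, Blu21] also go through contexts or unary operations.

Our definition of $\sim$ is classical when operations have finite arity. It is the join of the congruences that respect a colouring, which goes back to Green (see [CC18]), and Example 1 is the textbook argument about such joins. Categorical versions belong to the theory of minimal realisation [AT90], and are applied to syntactic algebras in [AMU18, BCS26]. Those two papers give conditions on the setting under which all languages have syntactic morphisms, a conclusion that fails already for infinite words [Boj15, Section 3]. Our contribution is the observation that a single finitary recogniser makes the classical argument work for every monad.

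Section 2 gives the definitions and Section 3 the proof. Section 4, which the proof does not need, recovers the description by polynomials and its application to pseudovarieties.

## 2 Monads and their algebras

Fix a set of sorts, possibly infinite. A *sorted set* is a set in which every element has a sort. It is *finite* if it has finitely many elements altogether. All functions between sorted sets preserve sorts.

Fix a monad $\mathsf T$ on sorted sets, with unit $\eta$ and multiplication $\mu$. An *algebra* $\mathbf A$ is a sorted set $A$ with a function $\mathrm{mul}_{\mathbf A}:\mathsf TA\to A$ such that
$$\mathrm{mul}_{\mathbf A}\circ\eta_A=\mathrm{id},\qquad \mathrm{mul}_{\mathbf A}\circ\mathsf T\mathrm{mul}_{\mathbf A}=\mathrm{mul}_{\mathbf A}\circ\mu_A .$$
A *morphism* $g:\mathbf A\to\mathbf C$ is a function with $g\circ\mathrm{mul}_{\mathbf A}=\mathrm{mul}_{\mathbf C}\circ\mathsf Tg$. Surjections have right inverses, and so $\mathsf T$ preserves surjections.

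**Relabelling.** For $w\in\mathsf TX$ and $u:X\to A$, put
$$w[u]=\mathrm{mul}_{\mathbf A}(\mathsf Tu(w)).$$
This is the result of relabelling $w$ by $u$ and multiplying. Directly from the definition, every morphism $g$ out of $\mathbf A$ satisfies
$$g(w[u])=w[g\circ u].\tag{1}$$

**Colourings.** A *colouring* of $\mathbf A$ is a function $f$ from $A$ to a sorted set. A morphism $g$ out of $\mathbf A$ *recognises* $f$ if $f$ factors through $g$.

## 3 Syntactic morphisms

**Finitary algebras.** An algebra $\mathbf B$ is *finitary* if each element of $\mathsf TB$ comes from a finite subset of $B$. That is, it equals $\mathsf T\iota(t)$, where $\iota:B_0\to B$ is the inclusion of some finite subset and $t\in\mathsf TB_0$. Algebras with finite universes are finitary.

**Theorem 3.1 (Syntactic Morphism Theorem [Boj15]).** *Suppose that a colouring $f$ of $\mathbf A$ is recognised by a morphism $h:\mathbf A\to\mathbf B$ with $\mathbf B$ finitary. Then $f$ is recognised by a surjective morphism $q:\mathbf A\to\mathbf Q$ that factors through all surjective morphisms recognising $f$. These properties determine $q$ up to an isomorphism of its target.*

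We call $q$ the *syntactic morphism* of $f$. We do not assume that $h$ is surjective. The following standard example shows that some hypothesis on $\mathbf B$ is needed.

**Example 3.** In the monad of nonempty subsets, let $\mathbf A$ be $\mathbb N\cup\{\infty\}$ with supremum as multiplication. Let $f$ tell whether an element is finite. For each $n\in\mathbb N$, the map $a\mapsto\max(a,n)$ is a morphism onto $\{n,n+1,\ldots,\infty\}$ that recognises $f$ and identifies $n$ with $0$. A syntactic morphism would identify all natural numbers with $0$, and hence also their supremum. It would therefore not recognise $f$.

### 3.1 Proof of the Syntactic Morphism Theorem

We start with the usual homomorphism theorem.

**Lemma 3.2.** *Let $g:\mathbf A\to\mathbf C$ and $q:\mathbf A\to\mathbf Q$ be morphisms, with $g$ surjective. If $g(a)=g(b)$ always implies $q(a)=q(b)$, then $q=e\circ g$ for a morphism $e$.*

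*Proof.* Define $e(g(a))=q(a)$. Then
$$e\circ\mathrm{mul}_{\mathbf C}\circ\mathsf Tg=q\circ\mathrm{mul}_{\mathbf A}=\mathrm{mul}_{\mathbf Q}\circ\mathsf Te\circ\mathsf Tg,$$
and the surjection $\mathsf Tg$ cancels. ∎

This gives uniqueness: two syntactic morphisms factor through each other by morphisms, and surjectivity makes these mutually inverse.

**Definition of the syntactic morphism.** Call $a,b\in A$ *linked* if $g(a)=g(b)$ for some morphism $g$ that recognises $f$. Let $\sim$ be the transitive closure of this relation. It is an equivalence, and equivalent elements have the same sort and the same colour.

Let $q:A\to Q$ be the quotient map of $\sim$, let $s:Q\to A$ choose a representative of each class, and put $r=s\circ q$. Thus $r(a)\sim a$ for all $a$. Since $h$ recognises $f$, the function $r$ is constant on each fibre $h^{-1}(b)$.

**Lemma 3.3.** *Every $w\in\mathsf TA$ satisfies $w[\mathrm{id}]\sim w[r]$.*

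*Proof.* Write $\mathsf Th(w)=\mathsf T\iota(t)$, where $\iota$ is the inclusion of a finite set $B_0\subseteq B$. Let $K_1,\ldots,K_n$ be the nonempty fibres of $h$ over elements of $B_0$, and pick $a_i\in K_i$. Let $u:A\to A$ have the constant value $a_i$ on each $K_i$, and agree with $r$ elsewhere. We show that
$$w[\mathrm{id}]\ \sim\ w[u]\ \sim\ w[r].$$

*From $\mathrm{id}$ to $u$.* As $u$ is constant on the fibres of $h$, we can define $k:B\to B$ by $k(h(a))=h(u(a))$, and by $k(b)=b$ outside the image of $h$. This function fixes $B_0$ pointwise, so
$$\mathsf T(h\circ u)(w)=\mathsf Tk(\mathsf Th(w))=\mathsf T(k\circ\iota)(t)=\mathsf Th(w).$$
Multiplying in $\mathbf B$ and using (1) gives $h(w[u])=h(w[\mathrm{id}])$, which is a link.

*From $u$ to $r$.* For $i=1,\ldots,n$ in turn, move the value on $K_i$ along a chain of links from $a_i$ to $r(a_i)$. This turns $u$ into $r$ in finitely many steps. If one step turns $v$ into $v'$, then $g\circ v=g\circ v'$ for the recognising morphism $g$ that witnesses the link used. By (1), $g(w[v])=g(w[v'])$, which is again a link. ∎

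**The syntactic algebra.** Define $\mathrm{mul}_{\mathbf Q}=q\circ\mathrm{mul}_{\mathbf A}\circ\mathsf Ts$. Lemma 3.3 says exactly that
$$\mathrm{mul}_{\mathbf Q}\circ\mathsf Tq=q\circ\mathrm{mul}_{\mathbf A}.$$
As for any quotient, this equation and the naturality of $\eta$ and $\mu$ carry the algebra axioms over from $\mathbf A$:
$$\begin{aligned}
\mathrm{mul}_{\mathbf Q}\circ\eta_Q\circ q&=q\circ\mathrm{mul}_{\mathbf A}\circ\eta_A=q,\\
\mathrm{mul}_{\mathbf Q}\circ\mathsf T\mathrm{mul}_{\mathbf Q}\circ\mathsf{TT}q&=q\circ\mathrm{mul}_{\mathbf A}\circ\mathsf T\mathrm{mul}_{\mathbf A}
=q\circ\mathrm{mul}_{\mathbf A}\circ\mu_A=\mathrm{mul}_{\mathbf Q}\circ\mu_Q\circ\mathsf{TT}q,
\end{aligned}$$
and the surjections $q$ and $\mathsf{TT}q$ cancel. So $\mathbf Q$ is an algebra and $q$ is a surjective morphism.

The morphism $q$ recognises $f$, because equivalent elements have the same colour. If $g$ is any surjective morphism recognising $f$, then the elements it identifies are linked, so $q$ factors through $g$ by Lemma 3.2. This proves Theorem 3.1. ∎

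The unit and multiplication of the monad appeared only in checking the axioms for $\mathbf Q$. The same proof therefore works for algebras $\mathsf TA\to A$ of an arbitrary functor on sorted sets.

## 4 Pseudovarieties

Besides Theorem 3.1, the Polynomial Pseudovariety Theorem of [Boj15] uses the description of the syntactic morphism by polynomials. To show that nothing has been lost, we derive both. The arguments here are those of [Eil76, Boj15], adapted to Section 3, and no novelty is claimed for them.

**Unary polynomials.** A *unary polynomial* over $\mathbf A$ is an element $p\in\mathsf T(A\sqcup\{x\})$. For $a\in A$ of the same sort as $x$, let $p(a)=p[v]$, where $v$ fixes $A$ and sends $x$ to $a$. By (1), every morphism $g$ satisfies
$$g(a)=g(b)\quad\text{implies}\quad g(p(a))=g(p(b)).\tag{2}$$
Write $a\equiv b$ if $a$ and $b$ have the same sort and $f(p(a))=f(p(b))$ for every $p$ whose variable has that sort.

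**Corollary 4.1.** *Under the assumptions of Theorem 3.1, the relations $\sim$ and $\equiv$ coincide.*

*Proof.* By (2), $\sim$ is contained in $\equiv$.

For the converse, note first that polynomials compose. Let $p'$ have a variable $y$ of the same sort as $p$. In the free algebra $\mathsf T(A\sqcup\{x\})$ form $p''=p'[\theta]$, where $\theta$ is the unit on $A$ and $\theta(y)=p$. Evaluation at $a$ is a morphism from this free algebra to $\mathbf A$, so (1) gives $p''(a)=p'(p(a))$. Hence $a\equiv b$ implies $p(a)\equiv p(b)$.

Now repeat Section 3.1 with $\equiv$ in place of $\sim$. Only the passage from $u$ to $r$ needs a new justification. As a function of the constant value of $v$ on $K_i$, the element $w[v]$ is given by a unary polynomial: relabel $w$ by $x$ on $K_i$ and by $v$ elsewhere. So changing that value from $a_i$ to $r(a_i)$ preserves the $\equiv$-class of $w[v]$.

Thus the quotient map of $\equiv$ is a morphism. Taking $p=\eta(x)$ shows that it recognises $f$. Therefore $\equiv$-equivalent elements are linked. ∎

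**Algebra and language pseudovarieties.** Fix a class of algebras with finite universes, closed under binary products, subalgebras and morphic images, and call its members *finite*. An *algebra pseudovariety* is a subclass with the same three closure properties.

A *language* is a subset $L\subseteq\mathsf T\Sigma$ for a specified finite $\Sigma$, viewed as a colouring with two colours per sort. It is *recognisable* if a morphism into a finite algebra recognises it. Its *derivatives* are the languages $\{w:p(w)\in L\}$, where $p$ is a unary polynomial over $\mathsf T\Sigma$. A *language pseudovariety* is a class of recognisable languages closed under Boolean combinations, derivatives, and preimages under morphisms $\mathsf T\Gamma\to\mathsf T\Sigma$ with $\Gamma$ finite.

Let $\mathsf{Lan}\,\mathbb A$ consist of the languages recognised by members of $\mathbb A$. Let $\mathsf{Alg}\,\mathbb L$ consist of the finite algebras that recognise only members of $\mathbb L$.

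**Theorem 4.2 (Polynomial Pseudovariety Theorem [Boj15]).** *The maps $\mathsf{Lan}$ and $\mathsf{Alg}$ are mutually inverse bijections between algebra pseudovarieties and language pseudovarieties.*

*Proof.* A morphism out of a free algebra lifts along any surjective morphism onto its target, by lifting the images of the letters.

Let $\mathbb A$ and $\mathbb L$ be pseudovarieties. The three closure properties of $\mathsf{Lan}\,\mathbb A$ follow from products, (2), and composition of morphisms, respectively. The class $\mathsf{Alg}\,\mathbb L$ is clearly closed under subalgebras, and it is closed under images by lifting. It is closed under products because a language recognised by a product of two finite algebras is a Boolean combination of languages recognised by the factors. The inclusions $\mathbb A\subseteq\mathsf{Alg}\,\mathsf{Lan}\,\mathbb A$ and $\mathsf{Lan}\,\mathsf{Alg}\,\mathbb L\subseteq\mathbb L$ hold by definition. We prove their converses.

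Let $\mathbf A\in\mathsf{Alg}\,\mathsf{Lan}\,\mathbb A$. The surjective morphism $\mathrm{mul}_{\mathbf A}:\mathsf TA\to\mathbf A$ recognises finitely many languages, and each is also recognised by a morphism into a member of $\mathbb A$. Take the product of these morphisms and restrict its target to its image. This gives a surjective morphism $g:\mathsf TA\to\mathbf C$ with $\mathbf C\in\mathbb A$, such that $g(w)$ determines $\mathrm{mul}_{\mathbf A}(w)$. By Lemma 3.2, $\mathbf A$ is an image of $\mathbf C$, and so $\mathbf A\in\mathbb A$.

Let $L\in\mathbb L$ have syntactic morphism $q:\mathsf T\Sigma\to\mathbf Q$. The algebra $\mathbf Q$ is finite, being an image of a subalgebra of a finite algebra. By (2), derivatives of $L$ and of $\mathsf T\Sigma$ are unions of fibres of $q$. Two distinct fibres of the same sort are separated by a derivative of $L$, by Corollary 4.1. Two fibres of different sorts are separated by a derivative of $\mathsf T\Sigma$, with $p=\eta(x)$. Hence every union of fibres belongs to $\mathbb L$. By lifting along $q$, every language recognised by $\mathbf Q$ is a morphic preimage of such a union. So $\mathbf Q\in\mathsf{Alg}\,\mathbb L$, and $L\in\mathsf{Lan}\,\mathsf{Alg}\,\mathbb L$. ∎

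## References

[AMU18] J. Adámek, S. Milius and H. Urbat. A categorical approach to syntactic monoids. *Logical Methods in Computer Science* 14(2:9), 2018.

[AT90] J. Adámek and V. Trnková. *Automata and Algebras in Categories*. Kluwer, 1990.

[BCS26] H. Beohar, M. Cruchten and G. Struth. Languages and recognition in a category with factorisation. arXiv:2609.04346, 2026.

[Blu21] A. Blumensath. Algebraic language theory for Eilenberg–Moore algebras. *Logical Methods in Computer Science* 17(2:6), 2021.

[Boj15] M. Bojańczyk. Recognisable languages over monads. arXiv:1502.04898, 2015.

[Boj20] M. Bojańczyk. Languages recognised by finite semigroups, and their generalisations to objects such as trees and graphs, with an emphasis on definability in monadic second-order logic. arXiv:2008.11635, 2020.

[CC18] J. Climent Vidal and E. Cosme Llópez. Congruence based proofs of the recognizability theorems for free many-sorted algebras. arXiv:1808.08217, 2018.

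[Eil76] S. Eilenberg. *Automata, Languages, and Machines*, Vol. B. Academic Press, 1976.

[UACM17] H. Urbat, J. Adámek, L.-T. Chen and S. Milius. Eilenberg theorems for free. In *MFCS 2017*. arXiv:1602.05831.
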